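\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Alg}{\mathbf A}
\newcommand{\SAlg}{\mathbb A}
\newcommand{\FAlg}{\widetilde{\mathbb A}}
\newcommand{\Man}{\mathfrak M}
\newcommand{\Aff}{\mathfrak A}
\newcommand{\W}{\mathcal W}
\newcommand{\Loc}{\mathcal L}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\bS}{\mathbb S}
\newcommand{\bJ}{\mathbb J}
\newcommand{\bU}{\mathbb U}
\newcommand{\bV}{\mathbb V}
\newcommand{\D}{\mathrm D}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dSch}{\mathrm{dSch}}
\newcommand{\spec}{\mathbf{Spec}}
\newcommand{\RSpec}{\mathbb R\mathrm{Spec}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
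\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Dg manifolds and derived stacks]{Dg manifolds and derived stacks\\ -- A short proof of the comparison theorem --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borisov, Katzarkov and Sheshmani proved that dg manifolds form a homotopy site with the same stacks as the To\"en--Vezzosi site of dg algebras whose cohomology is finitely generated degree by degree, and that dg manifolds represent derived schemes. A short proof of this theorem is given. Jouanolou's torsor is used to identify the space of maps from an affine dg manifold to an arbitrary one with a space of maps between derived schemes, and the comparison of stacks is deduced from this. The proof also applies when all quasi-isomorphisms are inverted.
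\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The purpose of this paper is to give a short proof of the main theorem of \cite{BKS}, which connects two approaches to derived algebraic geometry over a field $\F$ of characteristic $0$. In the approach of Ciocan-Fontanine and Kapranov \cite{CK} one works with sheaves of dg algebras on smooth ambient schemes. In the approach of To\"en and Vezzosi \cite{HAG1}, \cite{HAG2} one works with stacks on the opposite of the category $\Alg$ of non-positively graded dg algebras.

Let $\Man$ be the category of quasi-projective dg manifolds and $\Aff\subset\Man$ the subcategory of affine ones. Let $\FAlg\subset\Alg$ consist of the algebras whose cohomology has finitely many generators in each degree. We write $\Loc$ for simplicial localization.

\begin{thm} {\rm (Thms.\ \ref{Algebras}--\ref{Schemes}, Prop.\ \ref{Topology})} Localize $\Man$ at any class $\W$ of quasi-isomorphisms that contains all quasi-isomorphisms in $\Aff$. Then:
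\begin{enumerate}
\item The functors $\Loc(\Aff)\to\Loc(\Alg^\op)$ and $\Loc(\Aff)\to\Loc(\Man)$ are homotopically full and faithful. The essential image of the first is $\FAlg^\op$.
\item \'Etale coverings make $\Loc(\Man)$ a homotopy site, and restriction to $\Aff$ gives Quillen equivalences $\St(\Man)\simeq\St(\Aff)\simeq\St(\FAlg^\op)$.
\item Under these equivalences the stack represented by a dg manifold $\bX$ corresponds to a derived scheme. This is the derived scheme $\D\bX$ obtained by restricting the structure sheaf of $\bX$ to its underlying classical scheme.
\end{enumerate}
\end{thm}

The theorem of \cite{BKS} (Thms.\ 2, 4, 6 and 8 there) is the case where $\W$ is the class of weak equivalences introduced in that paper. The case of all quasi-isomorphisms is stated there as an expectation, in a footnote to the Introduction.

\smallskip

The proof in \cite{BKS} has three main components. The first is a structure of a category of fibrant objects on $\Man$, which needs global path objects, cotangent complexes and a study of almost affine dg manifolds. The second is a functorial resolution of all objects of $\Aff$ inside $\Aff$, followed by cofinality arguments for categories of cocycles. The third is the construction of hypercovers from affine atlases. We neither use nor reprove these auxiliary results. Their place is taken by one computation.

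\begin{thm} {\rm (Thm.\ \ref{Mapping})} For $\bS\in\Aff$ and $\bX\in\Man$ the functor $\D$ induces a weak equivalence
\[\Map_{\Loc(\Man)}(\bS,\bX)\overset{\simeq}\longrightarrow\Map_{\dSch}(\D\bS,\D\bX).\]
\end{thm}

To prove it we fix $\bX$ and regard both sides as presheaves on $\Aff$. The task is to show that the right-hand side is obtained from the presheaf of strict morphisms to $\bX$ by forcing invariance under quasi-isomorphisms. For affine $\bX$ this takes one resolution of one algebra, so functoriality is not an issue. For general $\bX$ we pull back Jouanolou's torsor from the ambient scheme. The result is an \emph{affine} dg manifold over $\bX$ through which every morphism from an affine object factors, whether the morphism is strict or derived. Its \v Cech nerve therefore resolves the strict and the derived presheaf at the same time, with no sheafification. This reduces the statement to the affine case.

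\smallskip

Most of the tools are classical. Killing cocycles is due to Tate \cite{Tate}, and computing mapping spaces by cosimplicial resolutions is due to Dwyer and Kan \cite{DK}. The closest precedent for our affine step is Pridham's comparison for dagger dg algebras (\cite{Pridham} Prop.\ 1.25), which also rests on non-functorial resolutions of finite type, and we claim no novelty for that idea. For $C^\infty$ dg manifolds a comparison with derived manifolds was proved by Carchedi \cite{Carchedi}. The functor $\D$ is well known (e.g.\ \cite{EP} \S1.2). The torsor comes from \cite{Jouanolou}, and is a familiar way of passing from affine to quasi-projective schemes in $K$-theory (\cite{Weibel} \S4). Our last step is an instance of the comparison lemma for hypersheaves (\cite{Aoki} Appendix A). We prove the case we need, detecting coverings on $\Aff$ as in \cite{BKS} Lemma 4. What we add is the use of the torsor to compute mapping spaces in $\Loc(\Man)$, which makes a homotopy theory of non-affine dg manifolds unnecessary.

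\subsection*{Notation and conventions}

All algebras are unital graded commutative $\F$-algebras, possibly zero, and differentials have degree $1$. We use the standard model structure on $\Alg$: weak equivalences are quasi-isomorphisms, and fibrations are surjective in negative degrees. Every object is fibrant. A morphism that is free once the differentials are forgotten is called \textbf{almost free}, and such morphisms are cofibrations. An algebra $A$ lies in $\FAlg$ exactly when $H^0(A)$ is a finitely generated algebra and each $H^k(A)$ is a finite $H^0(A)$-module.

Simplicial categories are regarded as $\infty$-categories, and \textbf{presheaves} take values in spaces. The presheaf of sets represented by an object $C$ of an ordinary category is denoted by $h_C$. Large categories are treated by enlarging the universe.

We write $\dSch$ for the $\infty$-category of \textbf{derived schemes} over $\F$. These are spaces with a sheaf of dg algebras, taken up to quasi-isomorphism, such that $\mathcal H^0$ defines a scheme and all $\mathcal H^k$ are quasi-coherent. We use the following basic facts (\cite{To14} \S2.2).
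\begin{itemize}
\item Schemes form a full subcategory of $\dSch$. A morphism in $\dSch$ is an equivalence if it induces isomorphisms of the underlying schemes and of all cohomology sheaves.
\item The functor $\RSpec\colon\Loc(\Alg^\op)\to\dSch$ is full and faithful, and is right adjoint to global sections.
\item Fiber products exist, and on affine charts they are given by derived tensor products.
\end{itemize}

\section{Dg manifolds}

\begin{definition} (\cite{CK}, \cite{BKS}) A \textbf{dg manifold} $\bX$ consists of a smooth quasi-projective $\F$-scheme $X$, the \textbf{ambient scheme}, and a sheaf $(\mathcal O^\bullet_\bX,\delta)$ of non-positively graded dg algebras with $\mathcal O^0_\bX=\mathcal O_X$. On each affine open subset the underlying graded $\mathcal O_X$-algebra is required to be free on a sequence of vector bundles of finite rank, one in each negative degree. Morphisms in $\Man$ are morphisms of dg ringed spaces that are morphisms of $\F$-schemes in degree $0$.

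The \textbf{underlying classical scheme} $\iota\colon H^0(\bX)\hookrightarrow X$ is cut out by $\delta(\mathcal O^{-1}_\bX)$. A \textbf{quasi-isomorphism} is a morphism inducing isomorphisms of the underlying classical schemes and of the cohomology sheaves on them.

We call $\bX$ \textbf{affine} if $X$ is affine. The affine dg manifolds form a full subcategory $\Aff\subset\Man$. Global sections identify $\Aff^\op$ with the full subcategory $\SAlg\subset\Alg$ of algebras $A$ such that $A^0$ is smooth of finite type and $A$ is free, as a graded $A^0$-algebra, on finitely generated projective modules, one in each negative degree. The inverse functor is denoted by $\spec$.
\end{definition}

For $A\in\SAlg$ every $A^k$ is a finite module over the Noetherian ring $A^0$, so $\SAlg\subset\FAlg$.

\begin{remark}\label{Local} The freeness condition can be checked locally. Suppose that $A$ satisfies it locally on $\Spec(A^0)$, and let $I=A^{<0}$. Then $I/I^2$ is finitely generated and projective in each degree, so $I\to I/I^2$ has an $A^0$-linear section. The induced map $\Sym_{A^0}(I/I^2)\to A$ is surjective by induction on the degree. In each degree its source and target are locally free of the same finite rank, so it is bijective.
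\end{remark}

From now on $\W$ is a class of quasi-isomorphisms in $\Man$ containing all quasi-isomorphisms in $\Aff$, and $\Loc(\Man)$ is the localization at $\W$. The category $\Aff$ and all categories of algebras are localized at quasi-isomorphisms.

\begin{remark} In \cite{BKS} a fibration is a morphism that is smooth in degree $0$ and locally almost free, with finitely many generators in each negative degree. A weak equivalence is a quasi-isomorphism $\bX_1\to\bX_2$ such that, for each fibration $\bS\to\bX_2$ with $\bS$ affine, $\bS\times_{\bX_2}\bX_1$ receives a quasi-isomorphism from an affine dg manifold. If $\bX_1$ and $\bX_2$ are affine, this fiber product is itself an affine dg manifold, since smoothness and freeness survive base change. So these weak equivalences are a permitted choice of $\W$.
\end{remark}

The cohomology sheaves of $\mathcal O^\bullet_\bX$ are quasi-coherent and are annihilated by $\delta(\mathcal O^{-1}_\bX)$. Hence we have a functor
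\[\D\colon\Man\longrightarrow\dSch,\qquad\D\bX:=\big(H^0(\bX),\,\iota^{-1}\mathcal O^\bullet_\bX\big).\]
It sends quasi-isomorphisms to equivalences, so it factors through $\Loc(\Man)$. For $A\in\SAlg$ the map from $A$ to the global sections of $\D\,\spec(A)$ is adjoint to a natural morphism
\begin{equation}\label{AffineD}\D\,\spec(A)\overset{\simeq}\longrightarrow\RSpec(A).\end{equation}
This is an equivalence, since it induces the identity on $\Spec H^0(A)$ and on the sheaves associated with the modules $H^k(A)$.

\smallskip

We now recall Jouanolou's construction and check its lifting property for derived schemes.

\begin{proposition}\label{Torsor} For every quasi-projective $\F$-scheme $X$ there are an affine scheme $J$ and a smooth affine morphism $p\colon J\to X$ such that every morphism from an affine derived scheme to $X$ lifts, up to homotopy, to $J$.
\end{proposition}
\begin{proof} A suitable power $L$ of an ample line bundle has sections $s_1,\dots,s_r$ whose non-vanishing loci $X_i$ are affine and cover $X$. Consider the surjection of vector bundles
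\[\sigma\colon E:=(L^\vee)^{\oplus r}\longrightarrow\mathcal O_X,\qquad(t_1,\dots,t_r)\longmapsto\textstyle\sum s_it_i.\]
Let $J$ be the subscheme $\{\sigma=1\}$ of the total space of $E$. It is a torsor under the vector bundle $\ker\sigma$, so $p$ is smooth and affine. The functions $s_it_i$ on $J$ add up to $1$. The non-vanishing locus of $s_it_i$ is a principal open subset of the affine scheme $p^{-1}(X_i)$, so it is affine. These two facts imply that $J$ is affine (\cite{Hartshorne} Ex.\ II.2.17).

Let $f\colon T\to X$ be a morphism from an affine derived scheme. By the universal property of symmetric algebras, lifts of $f$ to the total space of a vector bundle $V$ are sections of $f^*V$, and their homotopy classes form $H^0(T,f^*V)$. The map of total spaces given by $\sigma$ is flat, so $J$ is also its derived fiber over the section $1$. Hence $f$ lifts to $J$ as soon as $1$ lies in the image of $H^0(T,f^*E)\to H^0(T,\mathcal O_T)$. The cokernel of this map embeds into $H^1(T,f^*\ker\sigma)$, which vanishes because $T$ is affine.
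\end{proof}

A dg manifold $\bX$ defines two presheaves on $\Aff$, and $\D$ gives a morphism between them that is natural in $\bX$:
\[u_\bX\colon h_\bX|_\Aff\longrightarrow P_\bX,\qquad P_\bX(\bS):=\Map_\dSch(\D\bS,\D\bX).\]

\begin{proposition}\label{Cech} For every $\bX\in\Man$ there is a simplicial affine dg manifold $\bJ_\bullet$ over $\bX$ such that both maps
\[\hocolim_{[n]\in\Delta^\op}h_{\bJ_n}|_\Aff\longrightarrow h_\bX|_\Aff,\qquad\hocolim_{[n]\in\Delta^\op}P_{\bJ_n}\longrightarrow P_\bX\]
are objectwise equivalences. Thus $u_\bX$ is the homotopy colimit of the $u_{\bJ_n}$.
\end{proposition}
\begin{proof} Apply Proposition \ref{Torsor} to the ambient scheme $X$, and let $J_\bullet$ be the \v Cech nerve of $J\to X$. Each $J_n=J\times_X\dots\times_XJ$ is smooth and affine. Regard $X$ and $J_n$ as dg manifolds concentrated in degree $0$. The inclusion $\mathcal O_X\subset\mathcal O^\bullet_\bX$ gives a morphism $\bX\to X$, and we put
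\[\bJ_n:=\bX\times_XJ_n.\]
This is the scheme $J_n$ with the pullback of $\mathcal O^\bullet_\bX$, so it lies in $\Aff$ by Remark \ref{Local}. Since $J\to X$ is flat, the tensor products that describe $J_n$ and $\bJ_n$ on affine charts agree with the derived ones. So $\D$ preserves all of these fiber products.

Fix $\bS\in\Aff$, with ambient scheme $S$. By the above, $\Hom(\bS,\bJ_\bullet)$ and $P_{\bJ_\bullet}(\bS)$ are the \v Cech nerves of
\[\Hom(\bS,\bJ_0)\to\Hom(\bS,\bX)\quad\text{and}\quad P_{\bJ_0}(\bS)\to P_\bX(\bS).\]
These two maps are base changes of
\[\Hom(S,J)\to\Hom(S,X)\quad\text{and}\quad\Map(\D\bS,J)\to\Map(\D\bS,X).\]
Proposition \ref{Torsor}, applied to $S$ and to $\D\bS$, shows that they are surjective on $\pi_0$. Finally, if a map of spaces is surjective on $\pi_0$, then its target is the homotopy colimit of its \v Cech nerve (\cite{HTT} \S6.2.3, Cor.\ 7.2.1.15).
\end{proof}

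\section{Comparison with derived schemes}

Let $\mathcal C$ be a category with a class $\W$ of morphisms. A presheaf on $\mathcal C$ is \textbf{invariant} if it sends $\W$ to equivalences. By the universal property of localization, restriction identifies presheaves on $\Loc(\mathcal C)$ with the full subcategory of invariant presheaves on $\mathcal C$ (\cite{HAG1} \S2.3). We write $\widehat C$ for the invariant presheaf $\Map_{\Loc(\mathcal C)}(-,C)$.

\begin{definition} A morphism of presheaves $F\to F'$ is a \textbf{$\W$-equivalence} if $\Map(F',G)\to\Map(F,G)$ is an equivalence for every invariant $G$.
\end{definition}

On $\Aff$ and on categories of algebras this term always refers to the class of quasi-isomorphisms.

\begin{lemma}\label{Formal}
\begin{enumerate}
\item $\W$-equivalences have the $2$-out-of-$3$ property and are closed under homotopy colimits.
\item The morphisms $h_C\to\widehat C$, and the morphisms $h_C\to h_{C'}$ induced by elements of $\W$, are $\W$-equivalences.
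\item A $\W$-equivalence between invariant presheaves is an equivalence. In particular, a $\W$-equivalence $h_C\to G$ with $G$ invariant extends to an equivalence $\widehat C\to G$.
\end{enumerate}
\end{lemma}
\begin{proof} Part (1) holds because $\Map(-,G)$ turns homotopy colimits into homotopy limits. For invariant $G$ the Yoneda lemma identifies both $\Map(h_C,G)$ and $\Map(\widehat C,G)$ with $G(C)$, which gives (2). Part (3) is the Yoneda lemma in the $\infty$-category of invariant presheaves, combined with (1) and (2).
\end{proof}

We start with algebras. A \textbf{Tate extension} is an almost free morphism obtained by adjoining finitely many free generators in each non-positive degree. Tate extensions are stable under pushouts and finite compositions, and a Tate extension of an object of $\SAlg$ lies in $\SAlg$.

\begin{lemma}\label{Killing} Every morphism $B\to C$ with $B\in\SAlg$ and $C\in\FAlg$ factors as a Tate extension $B\to B'$ followed by a quasi-isomorphism $B'\to C$.
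\end{lemma}
\begin{proof} Adjoin to $B$ finitely many generators of degree $0$ that map to generators of the algebra $H^0(C)$. The degree $0$ part $R$ of the resulting algebra $B'$ is Noetherian, and all $B'^k$ and $H^k(C)$ are finite $R$-modules. The later steps do not change $R$ and preserve this finiteness.

Suppose that $H^m(B')\to H^m(C)$ is bijective for $m>k$ and surjective for $m=k$, as is now the case for $k=0$. Choose finitely many cocycles $z_i$ generating the kernel in degree $k$. For each of them adjoin a generator $x_i$ with $\delta x_i=z_i$, and map it to a primitive of the image of $z_i$. Also adjoin finitely many closed generators of degree $k-1$, and map them to cocycles generating $H^{k-1}(C)$. All new generators have degree $k-1$, and the hypothesis now holds for $k-1$. The union over all steps is the required extension.
\end{proof}

\begin{proposition}\label{Resolution} Let $A$ be a Tate extension of $\F$. There is a cosimplicial object $A_\bullet$ in $\SAlg$ with $A_0=A$ whose latching morphisms $L_n\to A_n$ are Tate extensions and whose codegeneracies $A_n\to A_0$ are quasi-isomorphisms.
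\end{proposition}
\begin{proof} We have $L_0=\F$ and we put $A_0:=A$. Let $n\geq1$, and suppose that the terms below $n$ have been constructed. To give $A_n$ with its structure maps is the same as to factor the canonical morphism $L_n\to M_n$ from the latching to the matching object (\cite{Hovey} \S5.2).

The algebra $L_n$ is obtained from $\F$ by finitely many pushouts of the morphisms $L_m\to A_m$ with $m<n$, one for each proper face of the $n$-simplex. Hence $L_n\in\SAlg$.

The algebra $M_n$ is a limit, so it is computed on the underlying complexes. The Dold--Kan decomposition gives an isomorphism of complexes
\[M_n\cong\bigoplus_{[n]\twoheadrightarrow[m],\ m<n}N^m(A_\bullet),\]
where $N^m(A_\bullet)$ is the common kernel of the codegeneracies $A_m\to A_{m-1}$. Being a natural direct summand of the $m$-th term, $N^m$ commutes with taking cohomology. By induction the truncated cosimplicial object $H^*(A_\bullet)$ is constant, so $N^m(A_\bullet)$ is acyclic for $0<m<n$. Thus the projection $M_n\to A_0$ is a quasi-isomorphism, and $M_n\in\FAlg$. Lemma \ref{Killing} applied to $L_n\to M_n$ now provides $A_n$.
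\end{proof}

\begin{theorem}\label{Algebras} The functors $\Loc(\SAlg)\to\Loc(\FAlg)\to\Loc(\Alg)$ are homotopically full and faithful, and the first one is an equivalence.
\end{theorem}
\begin{proof} By Lemma \ref{Killing} every object of $\FAlg$ receives a quasi-isomorphism from a Tate extension $A$ of $\F$. So the first functor is essentially surjective, and it suffices to compare the spaces of maps out of such an $A$. Take $A_\bullet$ as in Proposition \ref{Resolution}, and for $B\in\Alg$ let $G(B)$ be the simplicial set $\Hom(A_\bullet,B)$.

A map from the boundary of the $n$-simplex to $G(B)$ is a morphism $L_n\to B$. As $L_n\to A_n$ is a cofibration, $G$ sends trivial fibrations to trivial Kan fibrations. All algebras are fibrant, so Ken Brown's lemma (\cite{Hovey} Lemma 1.1.12) shows that $G$ sends all quasi-isomorphisms to weak equivalences.

Now let $\mathcal B$ be any of $\SAlg$, $\FAlg$, $\Alg$, and work with presheaves on $\mathcal B^\op$. A simplicial set is the homotopy colimit of its sets of simplices. Hence $h_A\to G|_{\mathcal B}$ is the homotopy colimit of the morphisms $h_A\to h_{A_n}$ induced by the quasi-isomorphisms $A_n\to A$, all of which lie in $\mathcal B$. By Lemma \ref{Formal} it is a $\W$-equivalence, and it extends to an equivalence
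\[\Map_{\Loc(\mathcal B)}(A,-)\overset{\simeq}\longrightarrow G|_{\mathcal B}.\]
These three equivalences are compatible with the inclusions, because by the Yoneda lemma each is determined by the point $\mathrm{id}_A\in G(A)$. Since $G$ does not depend on $\mathcal B$, the theorem follows.
\end{proof}

\begin{theorem}\label{Mapping} For every $\bX\in\Man$ the functor $\D$ induces an equivalence $\widehat\bX|_\Aff\to P_\bX$, i.e.
\[\Map_{\Loc(\Man)}(\bS,\bX)\overset{\simeq}\longrightarrow\Map_\dSch(\D\bS,\D\bX)\quad\text{for all }\bS\in\Aff.\]
The functor $\Loc(\Aff)\to\Loc(\Man)$ is homotopically full and faithful.
\end{theorem}
\begin{proof} By Theorem \ref{Algebras} and (\ref{AffineD}) the functor $\D\colon\Loc(\Aff)\to\dSch$ is full and faithful. So for affine $\bY$ the presheaf $P_\bY$ is represented by $\bY$ on $\Loc(\Aff)$, and $u_\bY$ is a $\W$-equivalence on $\Aff$ by Lemma \ref{Formal}(2). Proposition \ref{Cech} and Lemma \ref{Formal}(1) then show that $u_\bY$ is a $\W$-equivalence on $\Aff$ for every $\bY\in\Man$.

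Restriction of presheaves along $i\colon\Aff\hookrightarrow\Man$ has a right adjoint $i_*$. If $G$ is an invariant presheaf on $\Aff$, we have equivalences
\[(i_*G)(\bY)\simeq\Map(h_\bY|_\Aff,G)\simeq\Map(P_\bY,G),\]
natural in $\bY\in\Man$. Since $\D$ inverts quasi-isomorphisms, $i_*G$ is invariant. By adjunction, restriction sends $\W$-equivalences on $\Man$ to $\W$-equivalences on $\Aff$.

Consider now the factorization of $u_\bX$ as
\[h_\bX|_\Aff\longrightarrow\widehat\bX|_\Aff\longrightarrow P_\bX.\]
We have just shown that the first arrow and the composite are $\W$-equivalences. So the second arrow is a $\W$-equivalence between invariant presheaves, hence an equivalence.

For $\bS,\bX\in\Aff$ it follows that $\D$ identifies both $\Map_{\Loc(\Aff)}(\bS,\bX)$ and $\Map_{\Loc(\Man)}(\bS,\bX)$ with $\Map_\dSch(\D\bS,\D\bX)$. This gives the last claim.
\end{proof}

\section{Categories of stacks}

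A morphism $f\colon T'\to T$ of derived schemes is \textbf{\'etale} if the morphism $f_0$ of underlying schemes is \'etale and $f_0^*\mathcal H^k(\mathcal O_T)\to\mathcal H^k(\mathcal O_{T'})$ is an isomorphism for all $k$. \'Etale morphisms are stable under composition and base change (\cite{HAG2} \S2.2.2). It is immediate from the definition that an algebra \'etale over an object of $\FAlg$ lies in $\FAlg$.

We call a morphism in $\Man$, or in the homotopy category $\Ho(\Man)$ of $\Loc(\Man)$, \'etale if its image under $\D$ is. An \textbf{\'etale covering} is an \'etale morphism in $\Man$ that is surjective on the underlying classical schemes, as in \cite{BKS} \S3. A finite family $\{\bS_i\to\bX\}$ is called an \'etale covering if $\bigsqcup\bS_i\to\bX$ is one.

A \textbf{homotopy site} is a simplicial category with a Grothendieck topology on its homotopy category (\cite{HAG1} \S3.1).

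\begin{definition}\label{Sieves} A sieve on $\bX$ in $\Ho(\Man)$ is \textbf{covering} if every point of $H^0(\bX)$ lies in the image of an \'etale morphism belonging to the sieve.
\end{definition}

On $\Ho(\Aff)\simeq\Ho(\FAlg^\op)$ the same condition defines the \'etale topology of To\"en and Vezzosi. In all cases finitely many morphisms suffice, because \'etale maps are open and our schemes are quasi-compact. The second part of the next proposition says that on $\Ho(\Man)$ we obtain the topology used in \cite{BKS}.

\begin{proposition}\label{Topology} The covering sieves form a Grothendieck topology on $\Ho(\Man)$. A sieve is covering if and only if it contains a finite family of morphisms of $\Man$ that is an \'etale covering.
\end{proposition}
\begin{proof} Identities and composites of \'etale morphisms are \'etale, so the only axiom that needs proof is stability under pullback. Let $R$ be a covering sieve on $\bX$, and let $x\in H^0(\bX)$. Choose an affine chart $\bU=\spec(B)$ of $\bX$ around $x$, and an \'etale morphism $e\colon\bU'\to\bX$ in $R$ whose image contains $x$. Restricting $e$ to a chart, we can assume that $\bU'=\spec(C)$ is affine and that $\D e$ factors through the open subscheme $\D\bU\subset\D\bX$.

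Let $f\colon\bY\to\bX$ be a morphism in $\Ho(\Man)$, and let $y\in H^0(\bY)$ be a point over $x$. Choose an affine chart $\bV$ around $y$ such that $\D\bV$ maps into $\D\bU$. The derived scheme $\D\bV\times_{\D\bU}\D\bU'$ is affine and \'etale over $\D\bV$, and its image contains $y$. Its algebra of functions lies in $\FAlg$, so it is equivalent to $\D\bS$ for some $\bS\in\Aff$. By Theorem \ref{Mapping} the two projections come from morphisms $\bS\to\bV$ and $\bS\to\bU'$ in $\Ho(\Man)$, and the two composites $\bS\to\bX$ are equal. So the \'etale morphism $\bS\to\bY$ belongs to $f^*R$. Since $x$ and $y$ were arbitrary, $f^*R$ is covering.

In the second claim the ``if'' part is clear. For the converse it suffices to replace $e$ by a morphism of $\Man$. The map $\D\bU'\to\D\bU$ is given by a morphism $B\to C$ in $\Ho(\Alg)$. Choose a quasi-isomorphism $Q\to B$ from a Tate extension of $\F$. As $Q$ is cofibrant, our morphism is represented by some $Q\to C$, which we factor as $Q\to Q'\to C$ using Lemma \ref{Killing}. The algebra $B':=B\otimes_QQ'$ is a Tate extension of $B$, so it lies in $\SAlg$. Since $Q'$ is a semi-free $Q$-module, $Q'\to B'$ is a quasi-isomorphism. Thus $B'\cong C$ under $B$ in $\Ho(\Alg)$. By Theorem \ref{Mapping} the morphism $\spec(B')\to\bU\to\bX$ of $\Man$ is isomorphic to $e$ over $\bX$ in $\Ho(\Man)$. Hence it is \'etale, belongs to $R$, and has $x$ in its image.
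\end{proof}

The model category of \textbf{stacks} on a homotopy site is the left Bousfield localization of the projective model category of simplicial presheaves at the local equivalences (\cite{HAG1} \S3.4). Call a morphism of presheaves a \textbf{covering} if it is locally surjective on $\pi_0$. By \cite{HAG1} Lemma 3.3.3, a morphism $F\to G$ of objectwise fibrant presheaves is a \textbf{local equivalence} if and only if all the morphisms
\begin{equation}\label{Criterion}F\longrightarrow F^{\partial\Delta^n}\times^h_{G^{\partial\Delta^n}}G,\qquad n\geq0,\end{equation}
are coverings. We write $\St(\Aff)$, $\St(\Man)$ and $\St(\FAlg^\op)$ for the categories of stacks on our three sites.

\begin{theorem}\label{Stacks} Restriction to $\Aff$ defines right Quillen equivalences
\[\St(\Man)\longrightarrow\St(\Aff)\longleftarrow\St(\FAlg^\op),\]
and both functors preserve all local equivalences.
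\end{theorem}
\begin{proof} Let $j$ be the functor from $\Loc(\Aff)$ to either $\Loc(\Man)$ or $\Loc(\FAlg^\op)$, and let $(j_!,j^*)$ be the induced Quillen adjunction between the projective model categories. By Theorems \ref{Algebras} and \ref{Mapping}, $j$ is homotopically full and faithful. So the derived unit $F\to j^*\mathbb Lj_!F$ is an objectwise equivalence for representable $F$. Both sides preserve homotopy colimits, so this holds for all $F$.

Every object of the target site is covered by \'etale morphisms from objects of $\Aff$. Consequently a morphism of presheaves is a covering if and only if its restriction to $\Aff$ is one. Indeed, to lift a section locally we may first restrict it to such a covering, and any \'etale family over which it lifts can be refined by one with domains in $\Aff$. Since $j^*$ commutes with the homotopy limits in (\ref{Criterion}), it preserves and reflects local equivalences.

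As $j^*\mathbb Lj_!\simeq\mathrm{id}$, it follows that $\mathbb Lj_!$ preserves local equivalences. Therefore $(j_!,j^*)$ remains a Quillen adjunction after Bousfield localization (\cite{Hirschhorn} \S3.3). For cofibrant $F$, a morphism $j_!F\to G$ is a local equivalence if and only if $j^*j_!F\to j^*G$ is one, that is, if and only if the adjoint morphism $F\to j^*G$ is one. So the adjunction is a Quillen equivalence.
\end{proof}

\begin{theorem}\label{Schemes} Under the equivalences of Theorem \ref{Stacks}, the stack represented by $\bX\in\Man$ corresponds to the stack on $\FAlg^\op$ represented by the derived scheme $\D\bX$.
\end{theorem}
\begin{proof} These are the stacks associated with the presheaves $\widehat\bX$ and $A\mapsto\Map_\dSch(\RSpec(A),\D\bX)$. The restriction functors preserve local equivalences, so we can apply them to the presheaves themselves. The first presheaf restricts to $P_\bX$ by Theorem \ref{Mapping}, and the second restricts to $P_\bX$ by (\ref{AffineD}).
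\end{proof}

\begin{thebibliography}{99}{\small
\bibitem{Aoki} K.~Aoki. {\it Tensor triangular geometry of filtered objects and sheaves.} arXiv:2001.00319.
\bibitem{BKS} D.~Borisov, L.~Katzarkov, A.~Sheshmani. {\it Shifted symplectic structures on derived Quot-stacks I: Differential graded manifolds.} arXiv:1908.03021.
\bibitem{Carchedi} D.~Carchedi. {\it Derived manifolds as differential graded manifolds.} arXiv:2303.11140.
\bibitem{CK} I.~Ciocan-Fontanine, M.~Kapranov. {\it Derived Quot schemes.} Ann.\ Sci.\ \'Ec.\ Norm.\ Sup.\ (4) 34, pp.\ 403--440 (2001).
\bibitem{DK} W.~G.~Dwyer, D.~M.~Kan. {\it Function complexes in homotopical algebra.} Topology 19, pp.\ 427--440 (1980).
\bibitem{EP} J.~Eugster, J.~P.~Pridham. {\it An introduction to derived (algebraic) geometry.} Rend.\ Mat.\ Appl.\ (7) 45, pp.\ 1--109 (2024).
\bibitem{Hartshorne} R.~Hartshorne. {\it Algebraic geometry.} Springer (1977).
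\bibitem{Hirschhorn} P.~S.~Hirschhorn. {\it Model categories and their localizations.} AMS (2003).
\bibitem{Hovey} M.~Hovey. {\it Model categories.} AMS (1999).
\bibitem{Jouanolou} J.-P.~Jouanolou. {\it Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique.} Lecture Notes in Mathematics 341, pp.\ 293--316, Springer (1973).
\bibitem{HTT} J.~Lurie. {\it Higher topos theory.} Princeton University Press (2009).
\bibitem{Pridham} J.~P.~Pridham. {\it Shifted symplectic structures on derived analytic moduli of $\ell$-adic local systems and Galois representations.} arXiv:2205.02292.
\bibitem{Tate} J.~Tate. {\it Homology of Noetherian rings and local rings.} Illinois J.\ Math.\ 1, pp.\ 14--27 (1957).
\bibitem{To14} B.~To\"en. {\it Derived algebraic geometry.} EMS Surv.\ Math.\ Sci.\ 1, pp.\ 153--240 (2014).
\bibitem{HAG1} B.~To\"en, G.~Vezzosi. {\it Homotopical algebraic geometry I: topos theory.} Adv.\ Math.\ 193, pp.\ 257--372 (2005).
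\bibitem{HAG2} B.~To\"en, G.~Vezzosi. {\it Homotopical algebraic geometry II: geometric stacks and applications.} Mem.\ Amer.\ Math.\ Soc.\ 193, no.\ 902 (2008).
\bibitem{Weibel} C.~Weibel. {\it Homotopy algebraic $K$-theory.} Contemp.\ Math.\ 83, pp.\ 461--488 (1989).
}
\end{thebibliography}

\end{document}
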